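\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tPi}{\tilde{\Pi}}
\newcommand{\EE}{\mathscr{E}}

\title{Exact Rosenthal-type bounds: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\ge5$. A short elementary proof is given that the supremum of $\E|\sum X_i|^p$, over independent zero-mean random variables with prescribed sums of second and $p$th absolute moments, is the $p$th absolute moment of a multiple of a centered Poisson variable. Pinelis (2015) stated this result more generally, for $\E|X+\sum X_i|^q$ with $5\le q\le p$ and an arbitrary zero-mean extra summand $X$. The proof given here yields that statement under a skewness condition, which covers every symmetric $X$ and, if $q=6$, every $X$. Some condition is needed: for each $q\ne6$ the unrestricted statement is false. A corrected formula, with two Poisson terms, is proved for arbitrary $X$.
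\end{abstract}

\section{Introduction, summary, and discussion}

Fix real numbers
\[
p\ge q\ge5,\qquad A>0,\qquad B>0,
\]
and a random variable (r.v.) $X$ with $\E X=0$ and $\E|X|^q<\infty$. Throughout, distinct r.v.'s under the same expectation sign are taken to be independent. Consider sums $S=X_1+\dots+X_n$ of any finite number of independent zero-mean r.v.'s such that
\begin{equation}\label{constr}
\sum_{i=1}^n\E X_i^2\le B,\qquad \sum_{i=1}^n\E|X_i|^p\le A.
\end{equation}
Write $\EE_\le$ for the supremum of $\E|X+S|^q$ over these sums, and $\EE_=$ for the supremum over those with equality in both parts of \eqref{constr}.

Let $\Pi_\lambda$ be a Poisson r.v.\ with mean $\lambda$, and let $\tPi_\lambda:=\Pi_\lambda-\lambda$. Define $c>0$ and $\lambda>0$ by
\begin{equation}\label{cl}
c^2\lambda=B,\qquad c^p\lambda=A,
\end{equation}
and put
\[
Q:=\bigl\{(c_1,c_2,\lambda_1,\lambda_2)\in\R^2\times(0,\infty)^2:\
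c_1^2\lambda_1+c_2^2\lambda_2=B,\ |c_1|^p\lambda_1+|c_2|^p\lambda_2=A\bigr\}.
\]
The following lower bound is routine.

\begin{proposition}\label{lower}
For every $(c_1,c_2,\lambda_1,\lambda_2)\in Q$,
\[
\EE_\le=\EE_=\ge\E|X+c_1\tPi_{\lambda_1}+c_2\tPi_{\lambda_2}|^q.
\]
In particular, $\EE_=\ge\E|X\pm c\tPi_\lambda|^q$.
\end{proposition}

We write $\EE$ for the common value of $\EE_\le$ and $\EE_=$. The statements of this section are proved in Sections~\ref{mainproof} and~\ref{other}.

In the classical case $X=0$, $q=p$, Rosenthal \cite{Ros} showed that $\EE\le C_p\max(A,B^{p/2})$ for some constant $C_p$. For even integers $p$, the exact value $\EE=c^p\E|\tPi_\lambda|^p$ is due to Bestsennaya and Utev \cite{BU}; see also \cite{PU}. Exact bounds for symmetric summands can be found in \cite{Utev,FHJSZ,IS,CET}. For real exponents and general summands, the main theorem of Pinelis \cite[Theorem~1.3]{Pin} asserts that, for every $X$ as above,
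\begin{equation}\label{formula}
\EE=\max\bigl(\E|X+c\tPi_\lambda|^q,\ \E|X-c\tPi_\lambda|^q\bigr).
\end{equation}
This assertion cannot be proved in its stated generality, because it fails for some asymmetric $X$; see Proposition~\ref{counter}. We prove it under a condition on $X$, and then give the formula that holds without any condition.

Let
\[
f(x):=|x|^q.
\]
Call a r.v.\ $W$ \emph{right-skewed} if $\E W=0$, $\E|W|^q<\infty$, and
\begin{equation}\label{skew}
\E f'''(x+W)\ge\E f'''(x-W)\qquad\text{for all }x\in\R.
\end{equation}

\begin{theorem}\label{main}
If $X$ is right-skewed, then $\EE=\E|X+c\tPi_\lambda|^q$. Hence \eqref{formula} holds whenever $X$ or $-X$ is right-skewed.
\end{theorem}

A symmetric r.v.\ satisfies \eqref{skew} with equality. In particular, taking $X=0$ and $q=p$ gives the exact form of Rosenthal's inequality:
\[
\sup\E|X_1+\dots+X_n|^p=c^p\,\E|\Pi_\lambda-\lambda|^p\qquad\text{for all real }p\ge5.
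\]
For $q=6$, condition \eqref{skew} reduces to $\E W^3\ge0$, so in that case \eqref{formula} holds for every $X$. No other exponent has this property.

\begin{proposition}\label{counter}
Let $p\ge q\ge5$ and $q\ne6$. There is a zero-mean r.v.\ $X$ with at most three values such that $\EE$ is strictly greater than the right-hand side of \eqref{formula} whenever $A=B$ is small enough. For $q=8$, one may let $X$ take the values $-3,-1,2$ with probabilities $\frac3{60},\frac{35}{60},\frac{22}{60}$.
\end{proposition}

\begin{remark}
The gap in \cite{Pin} lies in the proof of Proposition~2.11 there, which is meant to rule out extremal distributions with jumps of both signs. That proof uses perturbed measures $H+t\Delta_\tau$ with $t$ of either sign. For $t<0$ and $\tau\ne0$, these measures put negative mass at the two new atoms, so they are not among the competitors. The argument in \cite{Pin} relies on this step even when $X=0$.
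\end{remark}

For general $X$, it is enough to allow one more Poisson term.

\begin{theorem}\label{general}
For all $p\ge q\ge5$ and every zero-mean $X$ with $\E|X|^q<\infty$,
\begin{equation}\label{two}
\EE=\sup\bigl\{\E|X+c_1\tPi_{\lambda_1}+c_2\tPi_{\lambda_2}|^q:\ (c_1,c_2,\lambda_1,\lambda_2)\in Q\bigr\}.
\end{equation}
\end{theorem}

For $q=p$, formula \eqref{two} appears in \cite[Corollary~1.7]{Pin}, where it is deduced from \eqref{formula}. Theorem~\ref{general} shows that this consequence remains true.

The proof of Theorem~\ref{main} consists of three comparisons. The sum $S$ is replaced by a compound Poisson r.v., the negative jumps of that r.v.\ are reflected, and its L\'evy measure is then moved along a line segment to $\lambda\delta_c$, where $\delta_c$ is the unit mass at $c$. None of these steps decreases the moment. The only tools are Jensen's inequality, Taylor's formula, and termwise differentiation of a series. In contrast with \cite{Pin}, there is no need for the existence of a maximizer, truncation, second variations, Fourier--Laplace integrals, or limits in $p$ and $q$. The proof of Theorem~\ref{general} does follow \cite{Pin} in studying a maximizer, but one supporting line takes the place of the perturbations in Propositions~2.8--2.10 there.

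Several ingredients are known, and they are reproved here. Lemma~\ref{variation} is a form of the first variation formula in \cite[Lemma~2.5]{Pin}; for related interpolation identities see \cite{HPS}. Lemma~\ref{domination} is a case of Utev's inequality \cite[Theorem~4]{Utev}. The monotonicity in Proposition~\ref{majorant}(i) comes from the proof of \cite[Proposition~2.9]{Pin}, and majorizing by a combination of the constrained powers is a standard device in moment problems. Inequality \eqref{three} below is a comparison in the $3$-convex order of \cite{DLS}. The step added here is the reflection, Proposition~\ref{reflect}. For $X=0$ and even integer exponents, it can be read off from the cumulant expansion used in \cite{BU}.

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Since $q\ge5$, the functions $f$, $f''$ and $f^{(4)}$ are even, nonnegative and convex. Differentiation under the expectation sign is justified throughout by the finiteness of $q$th moments.

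\subsection{Varying the L\'evy measure}

Let $\mathscr G$ be the set of finite nonnegative Borel measures $G$ on $\R$ with $\int|u|^qG(\dd u)<\infty$. For $G\in\mathscr G$, let $Y_G$ be a centered compound Poisson r.v.\ with L\'evy measure $G$, so that
\[
\E e^{izY_G}=\exp\int(e^{izu}-1-izu)\,G(\dd u).
\]
In distribution, $Y_{G+G'}=Y_G+Y_{G'}$ and $Y_{\lambda\delta_c}=c\tPi_\lambda$.

Call $h\in C^1(\R)$ \emph{admissible} if $h'(x)=O(1+|x|^{q-1})$, and put
\[
R_h(y,u):=h(y+u)-h(y)-uh'(y).
\]

\begin{lemma}\label{variation}
Let $h$ be admissible, $G_0,G_1\in\mathscr G$, and $G_t:=(1-t)G_0+tG_1$. Then, for $t\in[0,1]$,
\[
\frac{\dd}{\dd t}\,\E h(Y_{G_t})=\int\E R_h(Y_{G_t},u)\,(G_1-G_0)(\dd u).
\]
\end{lemma}

\begin{proof}
Put $\Delta:=G_1-G_0$ and $m_t:=\int u\,G_t(\dd u)$. Conditioning on the number of jumps gives
\[
\E h(Y_{G_t})=e^{-G_t(\R)}\sum_{k=0}^\infty\frac1{k!}\int h(u_1+\dots+u_k-m_t)\,G_t(\dd u_1)\cdots G_t(\dd u_k).
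\]
Differentiate term by term. The product measures contribute $\int\E h(Y_{G_t}+u)\,\Delta(\dd u)$, the exponential factor contributes $-\Delta(\R)\,\E h(Y_{G_t})$, and $m_t$ contributes $-\int u\,\Delta(\dd u)\,\E h'(Y_{G_t})$.

To justify this, note that $G_t$ and $|\Delta|$ are at most $G_0+G_1$, and that $1+|\sum u_j|\le\prod(1+|u_j|)$. So the $k$th term and its derivative are bounded by $C^{k+1}/k!$, with $C$ independent of $k$ and $t$.
\end{proof}

For a zero-mean r.v.\ $W$ with $\E|W|^q<\infty$, define
\[
\varphi_W(u):=\int_0^1(1-s)\,\E f''(W+su)\,\dd s\ge0.
\]
By Taylor's formula, $\E R_f(W,u)=u^2\varphi_W(u)$. Thus Lemma~\ref{variation} with $h(y)=\E f(X+y)$ reads
\begin{equation}\label{der}
\frac{\dd}{\dd t}\,\E f(W_t)=\int u^2\varphi_{W_t}(u)\,(G_1-G_0)(\dd u),\qquad W_t:=X+Y_{G_t}.
\end{equation}

\subsection{Passing to a compound Poisson distribution}

\begin{lemma}\label{domination}
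Let $S=X_1+\dots+X_n$ be as in \eqref{constr}, and let $G$ be the sum of the distributions of the $X_i$. Then $\E f(X+S)\le\E f(X+Y_G)$.
\end{lemma}

\begin{proof}
Replacing one summand at a time and conditioning on the others, we may assume that $n=1$ and that $X$ is replaced by a constant $x$. Let $T_k$ be a sum of $k$ independent copies of $X_1$, and let $a_k:=\E f(x+T_k)$.

The function $g(y):=\E f(y+X_1)-f(y)$ is convex, by Jensen's inequality for $f''$. By Jensen's inequality for $g$, the differences $a_{k+1}-a_k=\E g(x+T_k)$ are nondecreasing in $k$. So the sequence $(a_k)$ is convex, and $\E f(x+Y_G)=\E a_{\Pi_1}\ge a_1$.
\end{proof}

\subsection{The two main propositions}

\begin{proposition}\label{reflect}
Let $W$ be right-skewed, and let $Y=Y_G$, where $G\in\mathscr G$ is concentrated on $[0,\infty)$. Then $W+Y$ is right-skewed, and $\E f(W-Y)\le\E f(W+Y)$.
\end{proposition}

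\begin{proof}
Suppose that $h$ is admissible and $h'$ is convex. For $u\ge0$,
\[
R_h(y,u)-R_h(y,-u)=\int_0^u\bigl[h'(y+v)+h'(y-v)-2h'(y)\bigr]\dd v\ge0.
\]
Hence Lemma~\ref{variation}, with $G_1=G$ and $G_0$ the mirror image of $G$, gives
\begin{equation}\label{three}
\E h(Y)\ge\E h(-Y).
\end{equation}
This applies to every translate of $f'''$, since $f^{(4)}$ is convex. Together with \eqref{skew}, it yields
\[
\E f'''(x+W+Y)\ge\E f'''(x+W-Y)\ge\E f'''(x-W-Y),
\]
so $W+Y$ is right-skewed.

Inequality \eqref{three} also applies to $h(y):=\E f(y+W)-\E f(y-W)$, because \eqref{skew} says that $h'''\ge0$. This $h$ is odd, so $\E h(Y)\ge0$, which is the second claim.
\end{proof}

\begin{proposition}\label{majorant}
Let $\E W=0$ and $\E|W|^q<\infty$, and write $\varphi:=\varphi_W$.
\begin{enumerate}
\item[\textup{(i)}] On each of the half-lines $u>0$ and $u<0$, the ratio $\varphi''(u)/|u|^{p-4}$ is nonnegative and nonincreasing in $|u|$.
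\item[\textup{(ii)}] If $W$ is right-skewed, then there are $\alpha,\beta\ge0$ such that $\varphi(u)\le\alpha+\beta u^{p-2}$ for all $u\ge0$, with equality at $u=c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By the homogeneity of $f^{(4)}$,
\[
\frac{\varphi''(u)}{|u|^{p-4}}=|u|^{q-p}\int_0^1(1-s)s^2\,\E f^{(4)}(s+W/u)\,\dd s.
\]
The function $v\mapsto\E f^{(4)}(s+vW)$ is convex, and by Jensen's inequality it is smallest at $v=0$. So it is nondecreasing in $|v|$ on each half-line. Since $q\le p$, claim (i) follows.

(ii) By \eqref{skew} with $x=0$, one has $\varphi'(0)=\frac16\E f'''(W)\ge0$. Hence, by (i),
\begin{equation}\label{ratio}
\frac{\varphi'(u)}{u^{p-3}}=\frac{\varphi'(0)}{u^{p-3}}+\int_0^1\frac{\varphi''(su)}{(su)^{p-4}}\,s^{p-4}\,\dd s
\end{equation}
is nonnegative and nonincreasing in $u>0$. Define $\beta\ge0$ so that its value at $u=c$ is $(p-2)\beta$. Then $\varphi(u)-\beta u^{p-2}$ is nondecreasing on $[0,c]$ and nonincreasing on $[c,\infty)$. Let $\alpha$ be its value at $c$, and note that $\alpha\ge\varphi(0)\ge0$.
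\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}

Let $X$ be right-skewed, and let $S$ and $G$ be as in Lemma~\ref{domination}. Let $G_+$ be the restriction of $G$ to $[0,\infty)$, and let $G_-$ be the mirror image of its restriction to $(-\infty,0)$. Put $G_0:=G_++G_-$. By Proposition~\ref{reflect}, $X+Y_{G_+}$ is right-skewed. So Lemma~\ref{domination} and the same proposition give
\begin{equation}\label{chain}
\E f(X+S)\le\E f(X+Y_{G_+}-Y_{G_-})\le\E f(X+Y_{G_+}+Y_{G_-})=\E f(X+Y_{G_0}).
\end{equation}

Now take $G_1:=\lambda\delta_c$ in \eqref{der}. Every $G_t$ is concentrated on $[0,\infty)$, so every $W_t$ is right-skewed. By \eqref{constr}, $\int u^2\,\dd G_0\le B$ and $\int u^p\,\dd G_0\le A$. With $\alpha$ and $\beta$ given by Proposition~\ref{majorant}(ii) for $W_t$, it follows that
\[
\int u^2\varphi_{W_t}(u)\,G_0(\dd u)\le\alpha B+\beta A=\lambda(\alpha c^2+\beta c^p)=\int u^2\varphi_{W_t}(u)\,G_1(\dd u).
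\]
Thus the derivative in \eqref{der} is nonnegative, and $\E f(X+Y_{G_0})\le\E f(X+c\tPi_\lambda)$.

Together with \eqref{chain}, this shows that $\EE\le\E|X+c\tPi_\lambda|^q$. Proposition~\ref{lower} now gives equality, and also \eqref{formula}. Both sides of \eqref{formula} are unchanged when $X$ is replaced by $-X$, so the proof is complete. \qed

\section{Other proofs}\label{other}

\begin{proof}[Proof of Proposition~\ref{lower}]
Equality in \eqref{constr} can be achieved for any positive $A$ and $B$: take $n\ge\lambda$ r.v.'s equal to $\pm c$ with probability $\lambda/(2n)$ each, and to $0$ otherwise. So, if $X_1,\dots,X_n$ satisfy \eqref{constr} and $0<\theta<1$, one can append independent zero-mean r.v.'s to $\theta X_1,\dots,\theta X_n$ to reach equality in both constraints. By Jensen's inequality, $\EE_=\ge\E|X+\theta S|^q$. Letting $\theta\uparrow1$ gives $\EE_=\ge\EE_\le$, and the reverse inequality is trivial.

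If $\xi$ is a Bernoulli r.v.\ and $s\ge2$, then $\E|\xi-\E\xi|^s\le\E(\xi-\E\xi)^2\le\E\xi$. For large $n$, take independent Bernoulli r.v.'s $\xi_{j,i}$ with means $\lambda_j/n$, where $j\in\{1,2\}$ and $1\le i\le n$. The r.v.'s $c_j(\xi_{j,i}-\lambda_j/n)$ then satisfy \eqref{constr}, and their sum converges in distribution to $c_1\tPi_{\lambda_1}+c_2\tPi_{\lambda_2}$. Fatou's lemma gives the lower bound. For the last claim, take $c_1=c_2=\pm c$ and $\lambda_1=\lambda_2=\lambda/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $A=B$, so that $c=1$ and $\lambda=B$, and write $\varphi:=\varphi_X$. For fixed $G\in\mathscr G$, formula \eqref{der} with $G_0=0$ and $G_1=G$ gives
\[
\E f(X+Y_{BG})=\E f(X)+B\int u^2\varphi(u)\,G(\dd u)+o(B)\qquad\text{as }B\downarrow0.
\]
For $\varepsilon\in[0,1)$, put $a:=(1+\varepsilon)^{1/(p-2)}$ and $b:=(1-\varepsilon)^{1/(p-2)}$. Then $\bigl(a,-b,\frac B{2a^2},\frac B{2b^2}\bigr)\in Q$. Apply the expansion to $G=\frac1{2a^2}\delta_a+\frac1{2b^2}\delta_{-b}$ and to $G=\delta_{\pm1}$. By Proposition~\ref{lower}, $\EE$ exceeds the right-hand side of \eqref{formula} for all small $B$, provided that
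\begin{equation}\label{gain}
\tfrac12\bigl(\varphi(a)+\varphi(-b)\bigr)>\max\bigl(\varphi(1),\varphi(-1)\bigr).
\end{equation}
The left-hand side has derivative $\frac{\varphi'(1)+\varphi'(-1)}{2(p-2)}$ at $\varepsilon=0$. So \eqref{gain} holds for small $\varepsilon>0$ if
\begin{equation}\label{cross}
\varphi(1)=\varphi(-1)\qquad\text{and}\qquad\varphi'(1)+\varphi'(-1)>0.
\end{equation}

For $q=8$ and the r.v.\ in the statement, $\E X=0$, $\E X^3=1$ and $\E X^5=-1$. By the binomial formula,
\[
\varphi(u)-\varphi(-u)=112\,(u\,\E X^5+u^3\,\E X^3)=112\,(u^3-u),
\]
which gives \eqref{cross}.

For general $q$, introduce the odd functions
\[
g(x):=f(x+1)-f(x-1)-2f'(x),\qquad k(x):=f'(x+1)+f'(x-1)-2f'(x).
\]
From $u^2\varphi(u)=\E R_f(X,u)$ one gets
\[
\varphi(1)-\varphi(-1)=\E g(X),\qquad \varphi'(1)+\varphi'(-1)=\E k(X)-2\,\E g(X).
\]
As $x\to\infty$, Taylor's formula gives $g(x)\sim f'''(x)/3$ and $k(x)-3g(x)\sim f^{(5)}(x)/30$. The exponents $1$, $q-3$, $q-5$ are distinct because $q\ge5$ and $q\ne6$. So the functions $x$, $g(x)$, $k(x)$ are linearly independent, and hence
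\[
(0,0,1)=\sum_{j=1}^3w_j\bigl(x_j,g(x_j),k(x_j)\bigr)
\]
for some real $x_j$ and $w_j$. Since the functions are odd, changing the signs of some of the $x_j$ makes all $w_j$ nonnegative. Let $X$ have the distribution $\sum w_j\delta_{x_j}/\sum w_j$. Then $\E X=\E g(X)=0<\E k(X)$, which gives \eqref{cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $T$ be the supremum in \eqref{two}. By Proposition~\ref{lower} and Lemma~\ref{domination}, it suffices to show that $\E f(X+Y_G)\le T$ whenever $G\in\mathscr G$, $\int u^2\,\dd G\le B$ and $\int|u|^p\,\dd G\le A$. By Fatou's lemma, it is enough to treat the restrictions of $(1-1/n)G$ to $[-n,n]$. Adding one atom to such a measure turns both constraints into equalities, and by Jensen's inequality it does not decrease the moment. So assume that both constraints are equalities and that $G$ is concentrated on $[-M,M]$ for some $M>c$.

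For a finite nonnegative measure $H$ on $[-M,M]$, let $Z_H$ be a zero-mean infinitely divisible r.v.\ with
\[
\E e^{izZ_H}=\exp\int\frac{e^{izu}-1-izu}{u^2}\,H(\dd u),
\]
the integrand being $-z^2/2$ at $u=0$. If $H(\dd u)=u^2G(\dd u)$, then $Z_H$ is distributed as $Y_G$. Put $F(H):=\E f(X+Z_H)$.

If $H_n\to H$ weakly, then $Z_{H_n}\to Z_H$ in distribution. The moments of each order stay bounded, since the cumulant of order $j\ge2$ is $\int u^{j-2}\,\dd H_n$. Hence $F(H)$ and $\varphi_{X+Z_H}(u)$ are continuous in $(H,u)$. The measures $u^2G'(\dd u)$ with $G'$ finite are weakly dense. So \eqref{der}, integrated in $t$, extends by continuity, and for $H_t:=(1-t)H_0+tH_1$ we get
\begin{equation}\label{derH}
\frac{\dd}{\dd t}F(H_t)=\int\varphi_{X+Z_{H_t}}\,\dd(H_1-H_0).
\end{equation}

Let $\mathscr H$ be the convex, weakly compact set of nonnegative measures $H$ on $[-M,M]$ with $\int\dd H=B$ and $\int|u|^{p-2}\,\dd H=A$. Fix $\varepsilon>0$, and let $H$ maximize $F(H)+\varepsilon\int u^2\,\dd H$ over $\mathscr H$. Put
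\[
\chi(u):=\varphi_{X+Z_H}(u)+\varepsilon u^2.
\]
By \eqref{derH}, $\int\chi\,\dd H'\le\int\chi\,\dd H$ for all $H'\in\mathscr H$. Thus the point $(c^{p-2},B^{-1}\int\chi\,\dd H)$ lies on the upper boundary of the convex hull of $\{(|u|^{p-2},\chi(u)):|u|\le M\}$. Since $0<c<M$, a supporting line at this point is not vertical. So there are real $\alpha$ and $\beta$ such that
\[
D(u):=\chi(u)-\alpha-\beta|u|^{p-2}\le0\quad\text{on }[-M,M],\qquad\int D\,\dd H=0.
\]
Therefore $H$ is concentrated on the set of maximizers of $D$ over $[-M,M]$.

There are at most two maximizers. Suppose that $\chi'(0)\ge0$; the other case is its mirror image. By \eqref{ratio} and Proposition~\ref{majorant}(i), $D'(u)/u^{p-3}$ is decreasing on $(0,M]$, and strictly so because of the term $\varepsilon u^2$. Hence at most one maximizer lies in $[0,M]$. Likewise, $D''(u)/|u|^{p-4}$ is strictly decreasing in $|u|$ on $[-M,0)$. So, for some $m\in[0,M]$, the function $D$ is strictly concave on $[-M,-m]$ and strictly convex on $[-m,0]$. Hence at most one maximizer lies in $[-M,0)$.

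Thus $H=w_1\delta_{c_1}+w_2\delta_{c_2}$ with $w_1,w_2>0$, where possibly $c_1=c_2$. If $c_1c_2\ne0$, then taking $\lambda_j=w_j/c_j^2$ shows that $F(H)\le T$. If, say, $c_1=0$, then $c_2\ne0$ because $A>0$. In that case, move $c_1$ slightly away from $0$ and $c_2$ slightly toward $0$ so as to stay in $\mathscr H$; continuity again gives $F(H)\le T$. Since $u^2G(\dd u)$ belongs to $\mathscr H$,
\[
\E f(X+Y_G)\le F(H)+\varepsilon\int u^2\,\dd H\le T+\varepsilon M^2B.
\]
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\end{document}
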